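# A Short Proof of the Tracking Bounds for Discrete and Continuous-time Soft-Thresholding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soft-thresholding can estimate a sparse signal that keeps changing while the solver runs. Balavoine, Rozell and Romberg proved that, in this setting, the Iterative Soft-Thresholding Algorithm (ISTA) and the Locally Competitive Algorithm (LCA) keep at most $q$ nodes active and obey explicit error bounds. We give a short, self-contained proof of both theorems, with the same constants. A single lemma, in which time plays no role, shows that a fixed convex set is invariant for both algorithms. This separates sparsity from accuracy and removes the induction on switching times. It also lowers the order of restricted isometry needed for ISTA from $S+2q$ to $S+q$, where $S$ is the sparsity of the target.

## I. Introduction

A vector $a^\dagger\in\mathbb R^N$ with few nonzero entries is commonly estimated from measurements $y=\Phi a^\dagger+\epsilon\in\mathbb R^M$ by minimizing

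$$\tfrac12\|y-\Phi a\|_2^2+\lambda\|a\|_1,\qquad \lambda>0. \tag{1}$$

ISTA and the LCA are solvers for programs of this form, in discrete and continuous time respectively. When the target $a^\dagger$ moves, their input changes before they have converged. The two main theorems of Balavoine, Rozell and Romberg [1] bound the number of active nodes and the distance to the target in this situation.

The proofs in [1] rest on four lemmas, and most of the work concerns the LCA. There, the error estimate needs the output to be sparse, while the proof of sparsity uses the error estimate. The circle is broken by carrying three statements through an induction on the times at which a support changes, with two differential inequalities at each step.

We show that sparsity can be settled first and on its own. Suppose that the $q$ largest entries of the state have $\ell_2$-norm at most $\lambda\sqrt q$. If $q-m$ nodes are active, then the output has norm at most $\lambda\sqrt m$, and restricted isometry can be applied to the active nodes together with any $m$ others. The number $m$ cancels when these two facts are combined. As a result, a gradient step maps this convex set of states into itself. ISTA repeats such steps and the LCA averages them, so neither leaves the set. Each error bound then follows from one identity and the triangle inequality.

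Section II recalls the algorithms and earlier work, and Section III states the theorems. The three appendices contain the whole proof.

## II. Background and Related work

Both algorithms have a state $u\in\mathbb R^N$ and an output $a=T_\lambda(u)$, where

$$T_\lambda(u)_n=\operatorname{sign}(u_n)\max\{|u_n|-\lambda,0\}.$$

### A. The Iterative Soft-Thresholding Algorithm

With step size $\eta$ and streaming input $y[l]$, ISTA [2] computes

$$u[l+1]=a[l]+\eta\,\Phi^T\big(y[l]-\Phi a[l]\big),\qquad a[l]=T_\lambda(u[l]),\qquad l\ge0. \tag{2}$$

### B. The Locally Competitive Algorithm

With time constant $\tau>0$ and continuous input $y(t)$, the LCA [3] is the system

$$\tau\dot u(t)+u(t)=a(t)+\Phi^T\big(y(t)-\Phi a(t)\big),\qquad a(t)=T_\lambda(u(t)),\qquad t\ge0. \tag{3}$$

Since $T_\lambda$ is $1$-Lipschitz, each initial state determines a unique $C^1$ solution on $[0,\infty)$.

### C. Related work

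The idea of bounding the active set through the energy of the $q$ largest states comes from the static analysis of the LCA in [4] and is central to [1]. We keep it. Charles, Balavoine and Rozell [5] adapted the ISTA argument of [1] to dynamic filtering, again with restricted isometry of order $S+2q$. Another line of work uses online optimization or contraction theory [6]–[8]. It measures performance against the minimizers of a time-varying objective rather than against the sparse target. We know of no earlier proof of the theorems below that is simpler than the one in [1].

Two further ingredients are known. The passage from the $m$ largest entries of a vector to its $q$ largest entries is the principle behind the square root lifting inequality of Cai, Wang and Xu [9]. The use of Picard iteration to keep a solution of $\dot u+u=F(u)$ inside a closed convex set is classical; see Brezis [10, Ch. I]. Both arguments are given in full where they occur. Our contribution is to observe that soft-thresholding shrinks the output by just the factor that the first one loses, which makes the second one applicable.

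## III. Tracking a time-varying input

### A. Notations

For an index set $J$, the vector $v_J$ agrees with $v$ on $J$ and vanishes elsewhere. The *active set* is $\Gamma=\{n:|u_n|>\lambda\}=\operatorname{supp}a$. The $\ell_2$-norm of the $m$ entries of $v$ of largest magnitude is

$$\|v\|_{(m)}=\max_{|J|\le m}\|v_J\|_2 .$$

This is a norm, and it is at most $\|v\|_2$. We fix an integer $1\le q\le N$ and set

$$H=I-\Phi^T\Phi,\qquad L=\lambda\sqrt q,\qquad K=\{u:\|u\|_{(q)}\le L\}.$$

The set $K$ is closed and convex.

### B. Signal model

We use the model of [1]. The matrix $\Phi$ has the Restricted Isometry Property (RIP) with parameters $(S+q,\delta)$, where $0\le\delta<1$:

$$(1-\delta)\|v\|_2^2\le\|\Phi v\|_2^2\le(1+\delta)\|v\|_2^2\qquad\text{whenever }|\operatorname{supp}v|\le S+q. \tag{4}$$

At every time, $y=\Phi a^\dagger+\epsilon$ with

$$|\operatorname{supp}a^\dagger|\le S,\qquad\|a^\dagger\|_2\le\beta,\qquad\sqrt{1+\delta}\,\|\epsilon\|_2\le\sigma. \tag{5}$$

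In discrete time, an iteration lasts $dl$ and a measurement arrives every $P\ge1$ iterations. For $l\ge1$,

$$\|a^\dagger[l]-a^\dagger[l-1]\|_2\le\begin{cases}\mu\,dl&\text{if $P$ divides $l$,}\\0&\text{otherwise.}\end{cases} \tag{6}$$

In continuous time, the noise is continuous, and the target is differentiable with

$$\|\dot a^\dagger(t)\|_2+\tau^{-1}\|a^\dagger(t)\|_2\le\mu\qquad\text{for all }t\ge0. \tag{7}$$

Here [1] takes $\beta=\max\{\|a^\dagger(0)\|_2,\tau\mu\}$. Since (7) gives $\|a^\dagger(t)\|_2\le\tau\mu$ for all $t$, this is simply $\beta=\tau\mu$.

The statements in [1] also allow $q=0$, with no node active initially. Condition (8) or (11) below then forces $\beta=\sigma=0$. The target, input and output vanish identically, so this case is trivial.

### C. Tracking abilities of ISTA

**Theorem 1.** *Assume (4)–(6). Let $0<\eta<2/(1+\delta)$, so that*

$$c=|1-\eta|+\eta\delta=\max\{1-\eta(1-\delta),\ \eta(1+\delta)-1\}<1.$$

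*Suppose that $\|u[0]\|_{(q)}\le\lambda\sqrt q$ and*

$$\eta(1+\delta)\beta+\eta\sigma\le(1-c)\lambda\sqrt q. \tag{8}$$

*Then, for every $l=kP+i$ with $k\ge0$ and $0\le i<P$, the iteration (2) satisfies $|\Gamma[l]|\le q$ and*

$$\|a[l+1]-a^\dagger[l]\|_2\le c^l\big(\|a[1]-a^\dagger[0]\|_2-W\big)+\frac{c^{i+1}}{1-c^P}\,\mu\,dl+V, \tag{9}$$

*where*

$$V=\frac{\eta\sigma+\lambda\sqrt q}{1-c},\qquad W=\frac{c}{1-c^P}\,\mu\,dl+V.$$

This is [1, Theorem 1] with the RIP order lowered from $S+2q$ to $S+q$. The proof, in Appendix B, obtains (9) from the sharper one-step estimate

$$\|a[l+1]-a^\dagger[l]\|_2\le|1-\eta|\,\|a[l]-a^\dagger[l]\|_2+\lambda\sqrt q. \tag{10}$$

In particular, for $\eta=1$ the error after each step is at most $\lambda\sqrt q$, however fast the target moves.

### D. Tracking abilities of the LCA

**Theorem 2.** *Assume (4), (5) and (7), with $\beta=\tau\mu$, and let*

$$D=\frac{\tau\mu+\sigma+\lambda\sqrt q}{1-\delta}.$$

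*Suppose that $\|u(0)\|_{(q)}\le\lambda\sqrt q$ and*

$$\delta\max\{\|a(0)-a^\dagger(0)\|_2,\ D\}+\beta+\sigma\le\lambda\sqrt q. \tag{11}$$

*Then, for every $t\ge0$, the solution of (3) satisfies $|\Gamma(t)|\le q$ and*

$$\|a(t)-a^\dagger(t)\|_2\le e^{-(1-\delta)t/\tau}\|a(0)-a^\dagger(0)\|_2+\big(1-e^{-(1-\delta)t/\tau}\big)D. \tag{12}$$

This is [1, Theorem 2], and it is proven in Appendix C. The proof does not refer to switching times, so it also covers supports that change infinitely often in a bounded interval. Two assumptions made in [1] are needed in neither theorem: unit-norm columns, and a separate bound on the size of the initial active set.

The scale of the bounds deserves a comment. Each of (8) and (11) forces $\beta\le\lambda\sqrt q$, so neither $V$ nor $D$ is smaller than the norm of the target. Moreover, the proof shows that the initial error in Theorem 2 is at most $L+\beta\le D$. Thus (12) limits how fast the error can grow. These features belong to the original statements, and the inequality $L+\beta\le D$ is what allows sparsity to be proven without the error estimate.

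## IV. Conclusions

The sparsity of the outputs of ISTA and of the LCA has one cause: a gradient step taken from the output maps the convex set $K$ into itself. Once this is known, the tracking bounds of [1] reduce to a geometric sum and one scalar differential inequality. The saving is largest for the LCA, where the simultaneous induction, the differentiation of the energy of the $q$ largest states and the expansion of the squared error all disappear. For ISTA the outline remains that of [1], but the argument shares its only lemma with the continuous case and needs no higher order of restricted isometry.

## Appendix A. Lemma

Given an output $a$, a target $a^\dagger$ and a noise vector $\epsilon$, define

$$r=H(a-a^\dagger)+\Phi^T\epsilon,\qquad\text{so that}\qquad a+\Phi^T(y-\Phi a)=a^\dagger+r. \tag{13}$$

By (4), each principal submatrix of the symmetric matrix $H$ of size at most $S+q$ has operator norm at most $\delta$, and any $q$ columns of $\Phi$ form a matrix of norm at most $\sqrt{1+\delta}$. Hence, if $|J|\le q$ and $|J\cup\operatorname{supp}v|\le S+q$,

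$$\|(Hv)_J\|_2\le\delta\|v\|_2,\qquad\|(\Phi^T\epsilon)_J\|_2\le\sigma. \tag{14}$$

**Lemma 1.** *Assume (4) and (5). If $u\in K$ and $a=T_\lambda(u)$, then*

$$|\Gamma|<q,\qquad\|a\|_2\le L,\qquad\|r\|_{(q)}\le\rho:=\delta(L+\beta)+\sigma.$$

*Proof.* A vector in $K$ cannot have $q$ entries of magnitude greater than $\lambda$, so $m=q-|\Gamma|\ge1$. On $\Gamma$ we have $u_n^2=(|a_n|+\lambda)^2\ge a_n^2+\lambda^2$. Therefore

$$\|a\|_2^2\le\|u_\Gamma\|_2^2-\lambda^2|\Gamma|\le\lambda^2m\le L^2.$$

If $|J|\le m$ then $|J\cup\Gamma|\le q$, so (14) gives $\|Ha\|_{(m)}\le\delta\lambda\sqrt m$. The mean of the $q$ largest squared entries of a vector is at most the mean of the $m$ largest, and so

$$\|Ha\|_{(q)}\le\sqrt{q/m}\;\|Ha\|_{(m)}\le\delta L.$$

By (14) again, $\|Ha^\dagger\|_{(q)}\le\delta\beta$ and $\|\Phi^T\epsilon\|_{(q)}\le\sigma$. Adding the three bounds gives $\|r\|_{(q)}\le\rho$. ∎

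## Appendix B. Proof of Theorem 1

Condition (8) can be rearranged as

$$|1-\eta|L+\eta(\beta+\rho)\le L. \tag{15}$$

Write $u,a,a^\dagger,r$ for the values at step $l$, and $u^+,a^+$ for those at step $l+1$. By (2) and (13),

$$u^+=(1-\eta)a+\eta(a^\dagger+r). \tag{16}$$

*Sparsity.* If $u\in K$, then Lemma 1 and (16) bound $\|u^+\|_{(q)}$ by the left side of (15), so $u^+\in K$. Thus every state lies in $K$, and Lemma 1 applies at every step.

*Error.* Using $|1-\eta|\ge1-\eta$ and $|1-\eta|\ge0$ in (15) gives $\max\{1,\eta\}(\beta+\rho)\le L$, and hence $\beta+\eta\rho\le L$.

Thresholding moves each entry toward zero, so $a^+=\Theta u^+$ for a diagonal matrix $\Theta$ with entries in $[0,1]$, at most $q$ of them nonzero. By (16),

$$a^+-a^\dagger=(1-\eta)\Theta(a-a^\dagger)+\eta\,\Theta r-(I-\Theta)a^\dagger.$$

The three terms have norms at most $|1-\eta|\,\|a-a^\dagger\|_2$, $\eta\rho$ and $\beta$. This proves (10).

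Let $E_l=\|a[l+1]-a^\dagger[l]\|_2$. Since $|1-\eta|\le c$ and $L\le(1-c)V$, estimate (10) gives

$$E_l-V\le c\,(E_{l-1}-V)+c\,\|a^\dagger[l]-a^\dagger[l-1]\|_2,\qquad l\ge1.$$

Up to step $l=kP+i$, the target moves only at steps $P,2P,\dots,kP$. Iterating and using (6),

$$E_l-V\le c^l(E_0-V)+\mu\,dl\sum_{j=1}^kc^{\,l-jP+1}=c^l(E_0-V)+\frac{c^{i+1}-c^{l+1}}{1-c^P}\,\mu\,dl.$$

By the definition of $W$, this is (9). ∎

## Appendix C. Proof of Theorem 2

*Sparsity.* Since $\beta=\tau\mu$, we have $L+\beta\le D$, and (11) gives $\beta+\rho\le L$. Write (3) as $\tau\dot u+u=F_t(u)$, where

$$F_t(u)=HT_\lambda(u)+\Phi^Ty(t)=a^\dagger+r.$$

For $u\in K$, Lemma 1 gives $\|F_t(u)\|_{(q)}\le\beta+\rho\le L$. Thus $F_t$ maps $K$ into $K$. The solution satisfies

$$u(t)=e^{-t/\tau}u(0)+\int_0^t\tau^{-1}e^{-(t-s)/\tau}F_s(u(s))\,ds,$$

where the weights are nonnegative and have total mass $1$. As $K$ is closed and convex, the Picard iterates of this equation, started from the constant path $u(0)$, all take values in $K$. They converge to $u$: since $F_s$ is $\|H\|$-Lipschitz, the error of the $j$th iterate at time $t$ is at most

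$$\frac{(\|H\|t/\tau)^j}{j!}\,\max_{s\le t}\|u(s)-u(0)\|_2 .$$

Hence $u(t)\in K$ for all $t$, and $|\Gamma(t)|<q$ by Lemma 1.

*Error.* Let $h=a-a^\dagger$ and $E=\|h\|_2$. The functions $a$ and $E$ are locally Lipschitz, so both are differentiable at almost every $t>0$. At such a time $\dot a=(\dot u)_\Gamma$. Indeed, an active $a_n$ differs from $u_n$ by a constant near $t$. An inactive $a_n$ vanishes at $t$ and, since $\lambda>0$, cannot take both signs near $t$, so it has a local extremum there.

Combining this with $a=u_\Gamma-\lambda\operatorname{sign}(a)$, where $\operatorname{sign}(0)=0$, and with $\tau\dot u+u=a^\dagger+r$, we get

$$\tau\dot h+h=r_\Gamma-\lambda\operatorname{sign}(a)-\big(a^\dagger_{\Gamma^c}+\tau\dot a^\dagger\big).$$

The first term has norm at most $\delta E+\sigma$ by (14), because $|\Gamma\cup\operatorname{supp}h|\le S+q$. The second has norm at most $L$, and the third at most $\tau\mu$ by (7). Applying $\frac{d}{dt}\|v\|_2\le\|\dot v\|_2$ to $v=e^{t/\tau}h$ yields, almost everywhere,

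$$\tau\dot E+E\le\|\tau\dot h+h\|_2\le\delta E+(1-\delta)D.$$

The locally Lipschitz function $e^{(1-\delta)t/\tau}\big(E(t)-D\big)$ is therefore nonincreasing. Comparing its values at $0$ and $t$ gives (12). ∎

## References

[1] A. Balavoine, C. J. Rozell and J. Romberg, "Discrete and continuous-time soft-thresholding with dynamic inputs," arXiv:1405.1361, 2014.

[2] I. Daubechies, M. Defrise and C. De Mol, "An iterative thresholding algorithm for linear inverse problems with a sparsity constraint," *Comm. Pure Appl. Math.*, vol. 57, 2004.

[3] C. J. Rozell, D. H. Johnson, R. G. Baraniuk and B. A. Olshausen, "Sparse coding via thresholding and local competition in neural circuits," *Neural Computation*, vol. 20, 2008.

[4] A. Balavoine, C. J. Rozell and J. Romberg, "Convergence speed of a dynamical system for sparse recovery," arXiv:1301.1272, 2013.

[5] A. S. Charles, A. Balavoine and C. J. Rozell, "Dynamic filtering of time-varying sparse signals via $\ell_1$ minimization," arXiv:1507.06145, 2015.

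[6] A. Ajalloeian, A. Simonetto and E. Dall'Anese, "Inexact online proximal-gradient method for time-varying convex optimization," arXiv:1910.02018, 2019.

[7] S. M. Fosson, "Centralized and distributed online learning for sparse time-varying optimization," *IEEE Trans. Automat. Control*, vol. 66, no. 6, pp. 2542–2557, 2021.

[8] A. Davydov, V. Centorrino, A. Gokhale, G. Russo and F. Bullo, "Time-varying convex optimization: A contraction and equilibrium tracking approach," arXiv:2305.15595, 2023.

[9] T. T. Cai, L. Wang and G. Xu, "Shifting inequality and recovery of sparse signals," *IEEE Trans. Signal Process.*, vol. 58, 2010. The lifting inequality is restated in Section 2 of the same authors' "New bounds for restricted isometry constants," arXiv:0911.1564.

[10] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
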